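\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}
\begin{center}
\Large{\textbf{Unsolvability of the classification problem for tetravalent half-arc-transitive graphs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
\begin{abstract}
The tightly attached tetravalent half-arc-transitive graphs are classified, and the classification of the remaining ones is a long-standing goal. It is shown that no effective classification of them exists.

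For every choice of radius, attachment number, alternating jump and vertex-stabilizer that occurs outside the tightly attached case, no algorithm decides whether a given graph is a subgraph of a finite half-arc-transitive graph with these parameters. For the tightly attached graphs such an algorithm does exist. The problem is also unsolvable for the loosely attached graphs whose automorphism group is an alternating group, which are basic in the sense of the normal quotient method. A corresponding result is obtained for every type of vertex-transitive action in every valency at least three.
\end{abstract}
\hrule

\section{Introduction}

Unless stated otherwise, graphs are simple, connected and locally finite, and a \emph{class} of graphs consists of finite graphs. A group of automorphisms of a graph is \emph{half-arc-transitive} if it is transitive on vertices and on edges and has two orbits on arcs. A graph is half-arc-transitive if its full automorphism group is. Such finite graphs have even valency \cite{Tutte}, and all even valencies from four onwards occur \cite{Bou70}. Most of the literature concerns valency four, where two programmes for a complete classification have been pursued.

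The first is due to Maru\v si\v c \cite{Mar98}. A half-arc-transitive group preserves an orientation of the edges, and in valency four the edge set splits into \emph{alternating cycles}, along which the direction of the edges alternates. These cycles have a common length $2r$, and any two that meet do so in the same number $a$ of vertices. The numbers $r$ and $a$ are the \emph{radius} and the \emph{attachment number}. The graph is \emph{tightly attached} if $a=r$ and \emph{loosely attached} if $a=1$. The tightly attached graphs are completely known \cite{Mar98,MP99,Spa08,Wil04}, and the case $a<r$ reduces to $a\le2$ by taking quotients \cite{MP99}.

The second programme \cite{AAMPS16} uses normal quotients. It aims to describe the \emph{basic} graphs, for which every quotient by a nontrivial normal subgroup is a vertex, an edge or a cycle (see also \cite{PP21}), and then their covers. Ramos Rivera and \v Sparl \cite{RS19} connected the two programmes and introduced a third parameter, the \emph{alternating jump} $q$. Following Wilson \cite{Wil04}, they identified the classification of the loosely attached graphs as a central open problem. More recently, Zhou \cite{Zho25} determined which groups occur as vertex-stabilizers.

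We show that neither programme can be completed effectively. To make this precise we ask only that a classification tell us which configurations occur in the graphs being classified. The \emph{subgraph problem} for a class $\C$ is to decide whether a given finite connected graph is isomorphic to a subgraph of a member of $\C$. Call a class $\C$ of $k$-valent vertex-transitive graphs \emph{wild} if it has the following property.

\begin{quote}
For every computable function $f$, some member of $\C$ contains a ball $F$ such that every finite $k$-valent vertex-transitive graph with a subgraph isomorphic to $F$ has more than $f(|V(F)|)$ vertices.
\end{quote}

The subgraph problem is unsolvable for a wild class, and for every larger class of $k$-valent vertex-transitive graphs (Lemma~\ref{le:wild}). Our main result shows that the known classification stops exactly where wildness begins.

\begin{theorem}\label{the:main}
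Let $\C$ be the class of tetravalent half-arc-transitive graphs with given radius $r$, attachment number $a$, alternating jump $q$ and vertex-stabilizer $H$, and suppose that $\C$ is not empty. Then one of the following holds:
\begin{itemize}\itemsep=0pt
\item[(i)] $a<r$ and $\C$ is wild;
\item[(ii)] $a=r$ and the subgraph problem for $\C$ is solvable.
\end{itemize}
Moreover, the subgraph problem is solvable for the class of all tightly attached tetravalent half-arc-transitive graphs.
\end{theorem}

A vertex-transitive simple group has no nontrivial intransitive normal subgroup. The next result therefore shows that the basic graphs are already wild.

\begin{theorem}\label{the:basic}
For every even $r\ge2$, the loosely attached tetravalent half-arc-transitive graphs of radius $r$ whose automorphism group is an alternating group, with vertex-stabilizers of order $2$, form a wild class.
\end{theorem}

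The passage from a graph to its covers is wild as well, and this is not special to valency four.

\begin{theorem}\label{the:covers}
Let $\G_0$ be a finite graph of valency at least $3$ and let $G_0\le\aut(\G_0)$ be vertex-transitive. The finite regular covers of $\G_0$ whose full automorphism group is the lift of $G_0$ form a wild class.
\end{theorem}

In particular, the half-arc-transitive graphs of each even valency at least four are wild, and so are the cubic $s$-arc-regular graphs for each $s\le5$. Wildness also limits what a census can reveal, since the order of the first graph containing a given configuration has no computable bound. These theorems concern effective classifications, and they do not rule out structural descriptions such as those of \cite{AAMPS16,PP21}.

The source of unsolvability is a theorem of Slobodskoi \cite{Slo81} on finite quotients of groups. It was applied to labelled structures by Steinberg and by Bridson and Wilton (see \cite{BW17}). Unsolvable problems about neighbourhoods in graphs with no symmetry assumption go back to Bulitko \cite{Bul73}; see also \cite{Cso12}. Our graphs are unlabelled, their valency is fixed and their full automorphism group has to be controlled. The existence of covers with a prescribed automorphism group is the subject of a conjecture of Poto\v cnik and Spiga \cite{PS19}, and was studied for half-arc-transitive actions in \cite{SX21,Zho25}. The recovery of a group action from balls in Section~\ref{sec:frames} is in the spirit of \cite{ST19,Tho25}, and the permutations of Section~\ref{sec:basic} adapt ideas of \cite{Neu37,NN59}.

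Section~\ref{sec:frames} gives a criterion for wildness, from which Theorem~\ref{the:basic} is derived in Section~\ref{sec:basic} by an elementary construction. Theorem~\ref{the:covers} is proved in Sections~\ref{sec:large} and~\ref{sec:covers}, and Theorem~\ref{the:main} in Sections~\ref{sec:loose} and~\ref{sec:tight}.

\section{Preliminaries}

Groups act on graphs from the right. The \emph{ball} $B(v,R)$ is the subgraph induced on the vertices at distance at most $R$ from $v$.

Let $\G$ be a finite tetravalent graph with a half-arc-transitive group $G$ of radius $r$ and attachment number $a$. We use the following facts from \cite[Proposition~2.4, Lemma~2.6]{Mar98}. Each vertex lies on two alternating cycles, and $\ell=2r/a$ is an integer. An alternating cycle $(u_0,\dots,u_{2r-1})$ meets the other alternating cycles in the $\ell$ sets $\{u_{i+j\ell}\colon 0\le j<a\}$. If $\ell=1$ then $\G$ is arc-transitive. A half-arc-transitive graph thus has either $a=r$, or $a<r$ and $\ell\ge3$.

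The $\ell$-valent graph $\Alt_G(\G)$ has the alternating cycles as vertices, two being adjacent if they meet. The alternating jump \cite{RS19} compares the cyclic orders which adjacent cycles $C,C'$ induce on $C\cap C'$. Like $r$ and $a$, it is determined by the pair $C,C'$.

\begin{lemma}\label{le:wild}
If a class $\mathcal D$ of $k$-valent vertex-transitive graphs contains a wild class, then the subgraph problem for $\mathcal D$ is unsolvable.
\end{lemma}

\begin{proof}
Suppose it is solvable. Given $n$, list the connected graphs of order $n$ which occur in members of $\mathcal D$. For each of them, find by search a finite $k$-valent vertex-transitive graph containing it. The largest order found is a computable function of $n$, contradicting wildness.
\end{proof}

A word in the generators of a finitely presented group is \emph{visible} if it is nontrivial in some finite quotient. By Slobodskoi's theorem, in the form given in \cite[Theorem~2.1]{BW15}, there is a finitely presented group whose set of visible words is not recursive. We need a small refinement.

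\begin{lemma}\label{le:P}
There is a finitely presented perfect group $P$, with generators $y_1,\dots,y_d$ satisfying $y_i^2=1$, whose set of visible words is not recursive.
\end{lemma}

\begin{proof}
Let $P_0=\la z_1,\dots,z_e\ra$ be Slobodskoi's group. Take the free product of $2e$ copies of $A_5$ and choose involutions $\sigma_1,\sigma_1',\dots,\sigma_e,\sigma_e'$, one in each copy. Impose the defining relations of $P_0$ on the elements $\sigma_i\sigma_i'$. The resulting group $P$ is perfect and is generated by elements of order at most $2$. It suffices to show that a word in the $z_i$ is visible if and only if its image under $z_i\mapsto\sigma_i\sigma_i'$ is visible.

One direction is clear. For the other, let $P_0$ act on a finite set $\Omega$, and write the permutation $z_i$ as $\alpha_i\alpha_i'$ with $\alpha_i^2=\alpha_i'^2=1$. Let $\sigma$ be right multiplication by an involution of $A_5$. Then $(\alpha_i,\sigma)$ and $(\alpha_i',\sigma)$ are fixed-point-free involutions of $\Omega\times A_5$. All such involutions are conjugate, so they are the images of $\sigma_i$ and $\sigma_i'$ under semiregular actions of the respective copies of $A_5$. This defines an action of $P$ in which $\sigma_i\sigma_i'$ acts as $(z_i,1)$.
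\end{proof}

We fix $P$ for the rest of the paper. Elements $x_1,\dots,x_d$ of a group $G$ \emph{realize} a word $w$ if $y_i\mapsto x_i$ extends to a homomorphism $P\to G$ which does not kill $w$.

Finally we record what is needed from small cancellation theory. An automorphism $z$ of a tree which fixes no vertex and no edge translates a unique line, its \emph{axis}, through a distance $|z|$. Let $N$ act freely on the vertices and edges of a regular tree $T$ of valency at least $3$, with finitely many orbits. Let $\LL$ be a union of finitely many $N$-orbits of axes of elements of $N$. For $L\in\LL$ let $u_L$ generate the stabilizer of $L$ in $N$. There is a bound $b$ on the number of edges common to two distinct lines of $\LL$. Indeed, if $L$ and $L'$ share more than $|u_L|+|u_{L'}|$ edges, then $u_L$ and $u_{L'}$ commute and $L=L'$.

\begin{lemma}\label{le:sc}
Let $n$ be sufficiently large. Let the integers $m_L$ be constant on the $N$-orbits in $\LL$ and satisfy $n\le m_L|u_L|<3n/2$. Put $M=\la u_L^{m_L}\colon L\in\LL\ra$. Then:
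\begin{itemize}\itemsep=0pt
\item[(i)] the only nontrivial $z\in M$ with $|z|<3n/2$ are the elements $u_L^{\pm m_L}$;
\item[(ii)] $N/M$ is residually finite;
\item[(iii)] $N/M$ is \emph{large}, that is, it has a subgroup of finite index which maps onto a nonabelian free group.
\end{itemize}
\end{lemma}

\begin{proof}
The quotient $\Delta=T/N$ is a finite graph, possibly with loops and multiple edges. Take its edges as generators and the closed walks of the $u_L^{m_L}$ as relators. This presents the free product of $N/M$ with a free group. Pieces have length at most $b$, so the condition $C'(1/6)$ holds if $n>6b$.

By Greendlinger's lemma \cite[Theorem~V.4.5]{LS77}, a nonempty cyclically reduced word which is trivial in such a group is either a cyclic shift of a relator or of its inverse, or is longer than $5/3$ times the shortest relator. This gives (i). Finitely presented $C'(1/6)$ groups are hyperbolic and act properly and cocompactly on CAT(0) cube complexes \cite{Wis04}. Hence they are residually finite \cite{Ago13}, which gives (ii).

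By (i) and (ii), $N/M$ has a finite quotient, of order $e$ say, in which every $u_L$ has order $m_L$. Its kernel is the fundamental group of an $e$-fold cover of $\Delta$ with $e/m_L$ discs attached for each $N$-orbit in $\LL$. Since $\chi(\Delta)\le-1$, this complex has negative Euler characteristic for large $n$. The kernel therefore has a presentation with at least two more generators than relators, and so it is large by \cite{BP78}.
\end{proof}

\section{Approximations and frames}\label{sec:frames}

In this section $Z$ is a possibly infinite $k$-valent graph such that $\Lambda=\aut(Z)$ is vertex-transitive and the stabilizer $H=\Lambda_v$ is finite. Let $S$ be the set of elements of $\Lambda$ which move $v$ by distance at most $1$. It is a finite inverse-closed generating set.

An \emph{$n$-approximation} of $\Lambda$, where $n\ge3$, is a group $G$ with generators indexed by $S$ such that a word of length at most $n$ is trivial in $G$ if and only if it is trivial in $\Lambda$. We regard $H$ and $S$ as subsets of $G$. Let $\G(G)$ be the graph on the right cosets of $H$ in $G$ in which $Hg$ and $Hg'$ are adjacent if $g'g^{-1}\in S\setminus H$, and write $v$ for the coset $H$. This is a $k$-valent graph on which $G$ acts vertex-transitively. If $n\ge2R+1$, then the balls $B(v,R)$ in $\G(G)$ and in $Z$ coincide, together with the action of $H$.

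\begin{proposition}\label{pro:criterion}
\begin{itemize}\itemsep=0pt
\item[(i)] If $n$ is sufficiently large, then $\aut(\G(G))=G$ for every $n$-approximation $G$.
\item[(ii)] Let $\C$ be a class of $k$-valent vertex-transitive graphs. Suppose that for every sufficiently large $n$ there are words $x_1,\dots,x_d$ in $S$ with the following property: every visible word $w$ of $P$ is realized by $x_1,\dots,x_d$ in some finite $n$-approximation $G$ with $\G(G)\in\C$. Then $\C$ is wild.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $c$ such that $H$ is faithful on $B(v,c)$. There is $\rho>c$ such that
\begin{equation}\label{eq:rigid}
\text{every automorphism of $B(v,\rho)$ fixing $v$ agrees on $B(v,c+1)$ with an element of $H$.}
\end{equation}
Otherwise K\"onig's lemma would give an automorphism of $Z$ which fixes $v$ and is not in $H$. Fix a large $n\ge2\rho+1$, so that (\ref{eq:rigid}) also holds in $\G(G)$ for every $n$-approximation $G$.

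(i) By (\ref{eq:rigid}), an automorphism of $\G(G)$ fixing a ball $B(u,c)$ pointwise fixes $B(u,c+1)$ pointwise. By connectedness it is trivial. Hence the stabilizer of $v$ in $\aut(\G(G))$ is $H$, acting faithfully, and (i) follows.

(ii) Let $\kappa\ge2$ bound the lengths of the words $x_i$ and of the defining relators of $P$ evaluated at $x_1,\dots,x_d$. Let $w$ be visible, let $G$ be as in the hypothesis, and put $R=\rho+\kappa(|w|+1)$. Let $F$ be the ball $B(v,R+1)$ of $\G(G)$, and let $\G'$ be any finite $k$-valent vertex-transitive graph with a subgraph isomorphic to $F$. We claim that $P$ acts on a set of size at most $|H||V(\G')|$ with $w$ acting nontrivially.

The vertices of $B(v,R)$ have valency $k$ in $F$. Hence one ball of radius $R$ in $\G'$, and therefore each such ball, is isomorphic to $B(v,R)$. For $\rho\le j\le R$, a \emph{$j$-chart} is an isomorphism $\varphi$ from the ball $B(v,j)$ of $\G(G)$ onto the ball $B(v\varphi,j)$ of $\G'$. Its \emph{frame} is its restriction to $B(v,c)$. By (\ref{eq:rigid}), if $\varphi$ and $\varphi'$ are charts with $v\varphi=v\varphi'$, then $\varphi$ agrees on $B(v,c+1)$ with $\gamma\varphi'$ for some $\gamma\in H$. Consequently:
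\begin{itemize}\itemsep=0pt
\item there are at most $|H||V(\G')|$ frames;
\item every frame is the frame of an $R$-chart;
\item two charts with the same frame agree on $B(v,c+1)$.
\end{itemize}

If $s\in S$ and $\varphi$ is a $j$-chart with $j>\rho$, then $u\mapsto(us)\varphi$ defines a $(j-1)$-chart $s\varphi$. Its frame depends only on the restriction of $\varphi$ to $B(v,c+1)$, and hence only on the frame of $\varphi$. So each $s\in S$ induces a map on the set of frames. By induction, a word $s_1\cdots s_j$ with $j\le R-\rho$, applied from right to left, sends the frame of an $R$-chart $\varphi$ to the frame of $s_1\cdots s_j\varphi$. Only the identity of $G$ fixes $B(v,c)$ pointwise. Therefore such a word induces the identity map if and only if it is trivial in $G$. In particular the maps induced by $s$ and $s^{-1}$ are mutually inverse. By the choice of $R$, the permutations induced by $x_1,\dots,x_d$ realize $w$, which proves the claim.

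Suppose that $\C$ is not wild, as witnessed by a computable function $f$, which we may take to be increasing. Since $|V(F)|\le k^{R+2}$, a word $w$ is then visible if and only if it acts nontrivially in some action of $P$ on at most $|H|f(k^{R+2})$ points. This can be tested by a finite search, contradicting Lemma~\ref{le:P}.
\end{proof}

\section{The graphs with alternating automorphism group}\label{sec:basic}

We first construct an infinite half-arc-transitive graph and then approximate its automorphism group by alternating groups.

\begin{construction}\label{cons:Z}
Let $r\ge2$ be even and let $h=r+2$. Let $D$ be the group with generators $t_j$, $j\in\ZZ$, and relators
$$
t_j^2,\qquad (t_jt_{j+1})^r,\qquad (t_jt_{j+h})^2,\qquad [(t_jt_{j+2})^2,\,t_{j+h+3}]\qquad(j\in\ZZ).
$$
Let $\bar D$ be the quotient of $D$ by the intersection of its subgroups of finite index. Let $\Lambda=\bar D\rtimes\la g\ra$, where $g^{-1}t_jg=t_{j+1}$.

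The vertices of $Z$ are the pairs $(j,\la t_j\ra b)$ with $j\in\ZZ$ and $b\in\bar D$, and $j$ is the \emph{height} of such a vertex. For each $j$ and $b$ there is an edge with \emph{label} $b$, oriented from $(j,\la t_j\ra b)$ to $(j+1,\la t_{j+1}\ra b)$. The group $\bar D$ acts by right multiplication, and $g$ sends $(j,\la t_j\ra b)$ to $(j+1,\la t_{j+1}\ra b^g)$.
\end{construction}

Each relator becomes a consequence of the relations $t_j^2=1$ when any one of its letters is deleted throughout. So for $J\subseteq\ZZ$, killing the $t_j$ with $j\notin J$ is a retraction of $D$ onto the group $D_J$ presented by the remaining generators and the relators involving only them. We use three cases.
\begin{itemize}\itemsep=0pt
\item[(a)] If $J$ consists of at most $r+1$ consecutive integers, then $D_J$ is the amalgam of the dihedral groups $\la t_j,t_{j+1}\ra$ of order $2r$ over the groups $\la t_j\ra$.
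\item[(b)] If $J=\{0,h/2,h\}$, then $D_J=(\la t_0\ra\times\la t_h\ra)*\la t_{h/2}\ra$.
\item[(c)] If $J=\{0,h+1,h+3\}$, then $D_J=\la t_0\ra*\la t_{h+1}\ra*\la t_{h+3}\ra$.
\end{itemize}
These groups are virtually free and hence residually finite, so the three retractions factor through $\bar D$. In particular $Z$ is a tetravalent graph. The group $\Lambda$ acts regularly on its oriented edges, and the stabilizer of $v=(0,\la t_0\ra)$ is $\la t_0\ra$.

\begin{lemma}\label{le:Z}
We have $\aut(Z)=\Lambda$, and $Z$ is loosely attached of radius $r$.
\end{lemma}

\begin{proof}
At the vertex $(j,\la t_j\ra b)$ the two incoming edges have labels $b$ and $t_jb$, and so do the two outgoing ones. Call a directed path of length two \emph{straight} if its edges have equal labels and \emph{bent} otherwise. Along a walk without backtracking, the label is multiplied on the left by $t_j$ whenever the walk turns at height $j$ or passes through height $j$ along a bent path. Otherwise the label is unchanged. Closed walks thus correspond to relations in $\bar D$.

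The heights on a cycle of length at most $2r$ lie in a set $J$ as in (a). Its relation therefore holds in $D_J$, and the cycle lifts to the graph constructed in the same way from the amalgam of all the dihedral groups $\la t_j,t_{j+1}\ra$. The alternating cycles and the vertices of that graph are the vertices and the edges of the Bass--Serre tree of the amalgam, so it has no cycles except the alternating ones. Hence the cycles of length at most $2r$ in $Z$ are precisely its alternating cycles, and these have length $2r$. Two of them cannot share two vertices, since this would give a further cycle of length at most $2r$. Moreover, every automorphism of $Z$ permutes the alternating cycles, and so it either preserves or reverses the orientation.

A \emph{zigzag} is a closed walk without backtracking which goes $h$ steps up, $h$ down, $h$ up and $h$ down. If its least height is $0$, then (b) gives a relation
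$$
t_0\,t_{h/2}^{\varepsilon_1}\,t_h\,t_{h/2}^{\varepsilon_2}\,t_0\,t_{h/2}^{\varepsilon_3}\,t_h\,t_{h/2}^{\varepsilon_4}=1
$$
in $D_J$, where $\varepsilon_i\in\{0,1\}$ records whether the corresponding passage through height $h/2$ is bent. No nonempty proper cyclic subword of $t_0t_ht_0t_h$ is trivial, so the normal form in a free product forces all $\varepsilon_i=0$. Conversely, the relation $(t_0t_h)^2=1$ gives a zigzag all of whose passages are straight, and $\Lambda$ is transitive on straight paths. Thus the straight paths are exactly the passages of zigzags through their middle height. It follows that $\aut(Z)$ preserves straightness.

An automorphism fixing an oriented edge now fixes all adjacent edges, and so it is trivial. Hence $\Lambda$ is the group of all automorphisms preserving the orientation. Suppose that $\alpha$ reverses the orientation. It maps the straight line formed by the edges labelled $1$ to a straight line. After multiplying $\alpha$ by an element of $\Lambda$, we may assume that it sends $(j,\la t_j\ra)$ to $(h+3-j,\la t_{h+3-j}\ra)$ for all $j$. Since $\alpha$ normalizes $\Lambda$, it conjugates $t_j$ to $t_{h+3-j}$. This gives $[(t_{h+3}t_{h+1})^2,t_0]=1$, contradicting (c).
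\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:basic}]
We apply Proposition~\ref{pro:criterion} to $Z$. The elements of $S$ are words of length at most $3$ in $t=t_0$ and $g$, so it suffices to work with words in $t$ and $g$. Fix $n$. A word of length at most $n$ can be rewritten as $bg^e$, where $|e|\le n$ and $b$ is a word of length at most $n$ in the letters $t_j=g^{-j}tg^j$ with $|j|\le n$. Call such words $b$ \emph{short}. Choose a homomorphism $\theta$ from $\bar D$ to a finite group $E_1$ which kills no short word that is nontrivial in $\bar D$.

Put $s_i=2^i(2n+1)$ for $1\le i\le d$, and $m=s_d$. The differences $s_i-s_{i'}$ with $i\ne i'$ are distinct and exceed $2n$ in absolute value. Since $P$ is perfect, each $y_i$ is a product of conjugates of commutators of pairs of distinct generators. Let $x_i$ be the word obtained from this product by substituting $t_{s_1},\dots,t_{s_d}$ for $y_1,\dots,y_d$.

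Let $w$ be visible and let $Q$ be a finite quotient of $P$ in which it survives. In $E=E_1\times Q\times\ZZ_2$ define $e_j=(e_j',e_j'',1)$ for $j\in\ZZ$ as follows. Put $e_j'=\theta(t_j)$ if $|j|\le n$, let $e''_{s_i}$ be the image of $y_i$, and let all other $e_j'$ and $e_j''$ be trivial. For $l\in\ZZ$ and a word $b$ in the $t_j$, let $\varepsilon_l(b)\in E$ be obtained by substituting $e_{j+l}$ for $t_j$. We need two facts.

First, a short word $b$ is trivial in $\bar D$ if and only if $\varepsilon_l(b)=1$ for all $l$. Indeed, if $b\ne1$ in $\bar D$, then the first coordinate of $\varepsilon_0(b)$ is $\theta(b)\ne1$. Suppose $b=1$ in $\bar D$. The first coordinate of $\varepsilon_l$ is the composite of a shift, a retraction and $\theta$. It is thus a homomorphism from $D$ to a finite group, and it kills $b$. In the second coordinate at most one letter of $b$ has nontrivial image, and by (a) each letter occurs in $b$ an even number of times.

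Second, $\varepsilon_0(x_i)$ is the image of $y_i$ in $Q$, while $\varepsilon_l(x_i)=1$ for $l\ne0$. Indeed, by the choice of the $s_i$, the first coordinate of $\varepsilon_l([t_{s_i},t_{s_{i'}}])$ is always trivial, and the second is trivial unless $l=0$.

Now let $p$ be a sufficiently large prime. Choose points $o_\delta\in\ZZ_p$, $\delta\in E$, at mutual distance at least $5m$ and lying in an interval of length $5m|E|$. Let $G=\la t,g\ra\le\mathrm{Sym}(\ZZ_p)$, where $g$ adds $1$, and $t$ is the involution
$$
o_\delta+l\ \mapsto\ o_{\delta e_{-l}}+l\qquad(\delta\in E,\ |l|\le m)
$$
fixing all other points. For $|j|\le m$ and $|l|\le2m$, the permutation $t_j=g^{-j}tg^j$ acts on $\{o_\delta+l\colon\delta\in E\}$ as right multiplication by $e_{j-l}$, and it fixes all points outside these sets. So a word $b$ in these $t_j$ is trivial in $G$ if and only if $\varepsilon_l(b)=1$ for all $l$. Also $bg^e\ne1$ for $0<|e|\le n$, because $b$ has a fixed point. By the first fact, $G$ and $\Lambda$ satisfy the same relations of length at most $n$. By the second, $x_1,\dots,x_d$ realize $w$ in $G$.

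The permutations $g$ and $t$ are even, since $p$ is odd and $4$ divides $|E|$. The group $G$ is primitive, since $p$ is prime. The support of $t$ lies in an interval which is short compared with $p$, so for a suitable $j$ the supports of $t$ and $t_j$ meet in exactly one point. Then $[t,t_j]$ is a $3$-cycle, and $G=A_p$ by Jordan's theorem.

For large $n$, Proposition~\ref{pro:criterion}(i) gives $\aut(\G(G))=G$. This group is edge-transitive with vertex-stabilizers of order $2$, so $\G(G)$ is half-arc-transitive. Its radius and attachment number are those of $Z$, since they can be read from a ball of fixed radius. Proposition~\ref{pro:criterion}(ii) completes the proof.
\end{proof}

\section{Finite quotients of large groups}\label{sec:large}

For the other two theorems we need to realize visible words in a group whose structure is not explicitly known.

\begin{lemma}\label{le:large}
Let $\Lambda$ be a finitely generated large group and let $N_1$ be a subgroup of finite index. There are $x_1,\dots,x_d\in N_1$ such that every visible word is realized by their images in some finite quotient of $\Lambda$.
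\end{lemma}

\begin{proof}
Choose a normal subgroup $N\le N_1$ of finite index in $\Lambda$ and a surjection $\phi$ from $N$ onto a nonabelian free group $\Phi$. For $g\in\Lambda$ put $\phi_g(z)=\phi(gzg^{-1})$.

Suppose that $\phi_g(z)$ and $\phi(z)$ are conjugate for every $z\in N$. Then $\phi_g$ and $\phi$ have the same kernel, and they differ by an automorphism of $\Phi$ preserving every conjugacy class. Such an automorphism is inner \cite{Gro74}. On the other hand, nonconjugate elements of $\Phi$ remain nonconjugate in some finite quotient \cite[Proposition~I.4.8]{LS77}. There are only finitely many cosets $Ng$. Hence $\Lambda$ has a normal subgroup $N'\le N$ of finite index such that $\Phi'=\phi(N')$ has rank greater than $d$ and
\begin{equation}\label{eq:conj}
\text{if $\phi_g\equiv\phi$ modulo $\Phi'$, then $\phi_g$ is conjugate to $\phi$ by an element of $\Phi$.}
\end{equation}
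Note that every $\phi_g$ maps $N'$ onto $\Phi'$. Call $g$ \emph{inert} if $\phi_g$ is conjugate to $\phi$ by an element of $\Phi'$. This depends only on the coset $N'g$.

We claim that $g$ is inert whenever the maps $N'\to H_1(\Phi';\QQ)$ induced by $\phi_g$ and $\phi$ are proportional. By Gasch\"utz's theorem \cite{Gas54}, $H_1(\Phi';\QQ)$ contains the regular representation of $\Phi/\Phi'$, so only the identity of $\Phi/\Phi'$ acts on it as a scalar. Apply the proportionality to $z\in N'$ and to its conjugate by $z'\in N$. This shows that $\phi_g(z')$ and $\phi(z')$ act identically on $H_1(\Phi';\QQ)$, and so $\phi_g\equiv\phi$ modulo $\Phi'$. By (\ref{eq:conj}), $\phi_g$ is conjugate to $\phi$ by an element of $\Phi$. That element acts as a scalar, so it lies in $\Phi'$, as claimed.

Let $e=|\Lambda:N'|$. Choose a prime $p>e^2$ so large that the two maps remain nonproportional modulo $p$ for every $g$ which is not inert. For such $g$ and $\lambda\in\ZZ_p$, the homomorphisms $\chi\colon\Phi'\to\ZZ_p$ with $\chi\circ\phi_g=\lambda\,\chi\circ\phi$ on $N'$ form a proper subspace of $\mathrm{Hom}(\Phi',\ZZ_p)$. This subspace is zero unless $\lambda^e=1$, because $g^e$ acts trivially on $\mathrm{Hom}(N',\ZZ_p)$. At most $e^2<p$ proper subspaces cannot cover the whole space. So there is $\chi\ne0$ such that $\chi\circ\phi_g$ and $\chi\circ\phi$ have different kernels in $N'$ for every $g$ which is not inert.

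Let $W=P\wr\ZZ_p=P^p\rtimes\ZZ_p$, and identify $P$ with the first factor of $P^p$. Since $P$ is perfect, $[W,W]=P^p$. Moreover, every proper normal subgroup of $W$ lies in $P^p$. Indeed, if $z\notin P^p$ and $\alpha,\beta\in P$, then $[[\alpha,z],\beta]=[\alpha^{-1},\beta]$. The normal closure of $z$ therefore contains $P$, and hence it is $W$.

Choose a free basis of $\Phi'$ on which $\chi$ takes the values $1,0,\dots,0$. Send its first element to the generator $1$ of $\ZZ_p$, the next $d$ elements to $y_1,\dots,y_d$, and the others to the identity. This defines a surjection $\pi\colon\Phi'\to W$ lifting $\chi$. Let $\psi_g=\pi\circ\phi_g\colon N'\to W$ and $\psi=\psi_1$.

If $g$ is not inert, then $\psi(\ker\psi_g)=W$. Otherwise this normal subgroup would lie in $P^p$. Then $\chi\circ\phi$ would factor through $\psi_g$, and it would have the same kernel as $\chi\circ\phi_g$ because $W/[W,W]=\ZZ_p$. Let $J$ be the intersection of the finitely many subgroups $\ker\psi_g$ with $g$ not inert, with $J=N'$ if there are none. It contains their iterated commutator. Hence $\psi(J)$ contains a term of the lower central series of $W$, and so it contains $P^p$.

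Choose $x_i\in J$ with $\psi(x_i)=y_i$. For every $g$, the tuple $(\psi_g(x_1),\dots,\psi_g(x_d))$ is trivial or is conjugate to $(y_1,\dots,y_d)$. Thus the relators of $P$, evaluated at the $x_i$, lie in the normal subgroup $\bigcap_g\ker\psi_g$ of $\Lambda$. If $w$ survives in a finite quotient $Q$ of $P$, compose $\psi$ with $W\to Q\wr\ZZ_p$ and take the core in $\Lambda$ of the kernel. This core has finite index, contains $\bigcap_g\ker\psi_g$, and does not contain $w(x_1,\dots,x_d)$.
\end{proof}

\section{Covers with a prescribed automorphism group}\label{sec:covers}

Let $T$ be a regular tree of valency at least $3$. A \emph{lattice} is a subgroup of $\aut(T)$ with finite vertex-stabilizers and finitely many orbits on vertices. A lattice is finitely generated and has a normal subgroup of finite index acting freely on vertices and edges. We show that a lattice can be recognized from finitely many orbits of lines. The first lemma is a version of a well-known fact about hyperbolic groups \cite{Ols93}, and we include a short proof.

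\begin{lemma}\label{le:special}
Let $U$ be a subgroup of finite index in a lattice $A$. Then $U$ contains an element $z$ having an axis whose stabilizer in $A$ is $\la z\ra$.
\end{lemma}

\begin{proof}
Let $N\le U$ be a normal subgroup of finite index in $A$ which acts freely. Then $A/N$ acts faithfully on the arcs of $\Delta=T/N$. The non-backtracking matrix of $\Delta$ is irreducible, with spectral radius $\lambda\ge2$. So for infinitely many $n$ there are at least $\lambda^n/2$ cyclically reduced closed walks of length $n$ in $\Delta$.

Call such a walk \emph{symmetric} if some $\gamma\in A/N$ acts on it as a rotation or reflection $\sigma$ of its $n$ positions, with $\gamma$ and $\sigma$ not both trivial. If $\sigma\ne1$, the walk is determined by $\gamma$, $\sigma$ and at most $n/2+1$ consecutive arcs. This accounts for $O(n\lambda^{n/2})$ walks. If $\sigma=1$, the walk uses only arcs fixed by $\gamma\ne1$. This accounts for $o(\lambda^n)$ walks, since a proper principal submatrix of an irreducible nonnegative matrix has smaller spectral radius.

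Hence some walk is not symmetric. Lift it to a line of $T$, and let $z\in N$ translate this line through distance $n$. An element of $A$ preserving the line lies in $N$ and translates it through a multiple of $n$, so it is a power of $z$.
\end{proof}

\begin{lemma}\label{le:lines}
For every lattice $U$ there are finitely many $U$-orbits of axes of elements of $U$ such that every automorphism of $T$ preserving each of these orbits lies in $U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:special} there is $z\in U$ whose axis $L$ has stabilizer $\la z\ra$ in $U$. Distinct lines of the orbit $LU$ share at most $b$ edges, for some $b$. Choose a finite inverse-closed generating set of $U$ disjoint from $\la z\ra$.

For a generator $u$ and a large integer $n$, let $L_u$ be the axis of $z_u=z^n(u^{-1}zu)^{2n}$. Since $L\ne Lu$, a fundamental segment of $L_u$ consists, up to a number of edges bounded independently of $n$, of a segment of $L$ of length $n|z|$ and a segment of $Lu$ of length $2n|z|$. Consequently the only lines of $LU$ sharing more than $n|z|/2$ edges with $L_u$ are the lines $Lz_u^i$ and $Luz_u^i$. These meet $L_u$ in $n|z|+O(1)$ and $2n|z|+O(1)$ edges, respectively.

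Let $A\ge U$ be the group of automorphisms of $T$ preserving $LU$ and each orbit $L_uU$. Suppose that $\alpha\in A$ fixes $L$ pointwise, and write $L_u\alpha=L_uu'$ with $u'\in U$. Then $L\cap L_uu'=L\cap L_u$. So $Lu'^{-1}$ meets $L_u$ in as many edges as $L$ does, and $Lu'^{-1}=Lz_u^i$ for some $i$. Replacing $u'$ by $z_u^iu'$, we may assume that $u'$ preserves $L$. It is then a power of $z$ which preserves the segment $L\cap L_u$, so $u'=1$.

Thus $\alpha$ preserves $L_u$ and fixes a segment of it, so it fixes $L_u$ pointwise. It then fixes more than $b$ edges of $Lu$, and so it fixes $Lu$ pointwise. Applying this to the conjugates of $\alpha$ under $U$, we find by induction that $\alpha$ fixes every line of $LU$ pointwise. The smallest subtree containing these lines is $U$-invariant, so it is $T$, and $\alpha=1$.

It follows that an element of $A$ fixing $b+1$ consecutive edges of $L$ is trivial. Hence $A$ is a lattice and $U$ has finite index in $A$. By Lemma~\ref{le:special} there is an axis $L'$ of an element of $U$ whose stabilizer in $A$ lies in $U$. An element of $A$ preserving $L'U$ lies in $U$, so it suffices to add this orbit to the previous ones.
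\end{proof}

We state the next result in a form which also applies to graphs other than trees.

\begin{theorem}\label{the:general}
Let $X\to\G_0$ be a regular covering of a finite graph $\G_0$ with covering group $N_0$. Suppose that a vertex-transitive group $G_0\le\aut(\G_0)$ lifts to $U\le\aut(X)$. Assume that:
\begin{itemize}\itemsep=0pt
\item[(i)] $\aut(X)$ acts, with finite kernel $K$, on a regular tree $T$ of valency at least $3$;
\item[(ii)] $N_0$ acts freely on the vertices and edges of $T$, with finitely many orbits;
\item[(iii)] every element of $K$ which centralizes $N_0$ lies in $U$.
\end{itemize}
Then the graphs $X/N$, where $N\le N_0$ is normal of finite index in $U$ and $\aut(X/N)=U/N$, form a wild class.
\end{theorem}

\begin{proof}
The image $\bar U$ of $U$ in $\aut(T)$ is a lattice. Let $\LL_1,\dots,\LL_s$ be distinct $\bar U$-orbits of axes which include those given by Lemma~\ref{le:lines} and the orbits of the axes of a free basis of $N_0$. For $L\in\LL_i$ let $u_L$ generate the stabilizer of $L$ in $N_0$. Its translation length $\ell_i$ depends only on $i$, and the elements $u_L$ generate $N_0$.

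For large $n$ we can choose integers $m_i\equiv1\pmod{|\aut(K)|}$ such that the numbers $m_i\ell_i$ are distinct and lie in $[n,3n/2)$. Let $M$ be generated by all $u_L^{m_i}$ with $L\in\LL_i$ and $1\le i\le s$. Then $M$ is normal in $U$. By Lemma~\ref{le:sc}, the group $\Lambda=U/M$ is residually finite and large, and $\LL_i$ is the set of axes of the elements of $M$ with translation length $m_i\ell_i$.

We first show that $U$ is the normalizer of $M$ in $\aut(X)$. An element $\alpha$ of the normalizer preserves each $\LL_i$, so it lies in $KU$ by Lemma~\ref{le:lines}. We may assume that $\alpha\in K$. Since $K\cap M=1$, the element $\alpha$ centralizes $M$. But $u_L^{m_i}$ and $u_L$ induce the same automorphism of $K$. So $\alpha$ centralizes $N_0$, and $\alpha\in U$ by (iii).

Next we show that $Z=X/M$ has automorphism group $\Lambda$. The group $U$ is finitely presented and acts vertex-transitively on $X$ with finite stabilizers. Hence $\pi_1(X)$ is normally generated by closed walks of length at most some constant $c$, independent of $n$. Only finitely many elements of $U$ move a given vertex of $X$ by distance at most $c$, while the nontrivial elements of $M$ have translation length at least $n$. So for large $n$, every nontrivial element of the normal subgroup $M$ moves every vertex by more than $c$. Then $\pi_1(X)$ is the subgroup of $\pi_1(Z)$ normally generated by the closed walks of length at most $c$. Therefore every automorphism of $Z$ lifts to $X$. Its lifts normalize $M$, and so $\aut(Z)=\Lambda$.

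Finally we apply Proposition~\ref{pro:criterion} to $Z$. Given a large $n'$, choose a normal subgroup $N_1\le N_0/M$ of finite index in $\Lambda$ which contains no nontrivial product of at most $n'$ elements of $S$. Let $x_1,\dots,x_d\in N_1$ be given by Lemma~\ref{le:large}. For a visible word $w$, let $N/M$ be the intersection of $N_1$ with the kernel of a finite quotient of $\Lambda$ in which $w$ is realized. Then $G=U/N$ is an $n'$-approximation in which $x_1,\dots,x_d$ realize $w$. Moreover $\G(G)=X/N$, and its automorphism group is $G$ by Proposition~\ref{pro:criterion}(i). The result follows from Proposition~\ref{pro:criterion}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:covers}]
Apply Theorem~\ref{the:general} with $X=T$ the universal covering tree of $\G_0$ and $K=1$.
\end{proof}

\section{The graphs which are not tightly attached}\label{sec:loose}

The covers in Theorem~\ref{the:covers} need not have the radius and attachment number of $\G_0$. To retain these parameters we unfold only the graph of alternating cycles.

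\begin{construction}\label{cons:X}
Let $\G_0$ be a finite tetravalent graph with a half-arc-transitive group $G_0$ of radius $r$ and attachment number $a<r$, and let $\ell=2r/a$. Let $T$ be the universal covering tree of $\Alt_{G_0}(\G_0)$ and $N_0$ its covering group. For an edge $e$ of $T$ lying over $CC'$, put $A_e=(C\cap C')\times\{e\}$. The vertex set of $X$ is the union of the sets $A_e$.

If a vertex $c$ of $T$ lies over $C$, then the union of the $A_e$ with $e$ incident to $c$ is in natural bijection with $V(C)$. Join these vertices so as to form a copy $C_c$ of $C$. The edges of $X$ are the edges of all the cycles $C_c$.
\end{construction}

The projection $X\to\G_0$ is a regular covering with covering group $N_0$. The group $G_0$ lifts to the group $U$ of pairs $(\gamma,\tilde\gamma)$, where $\gamma\in G_0$ and $\tilde\gamma\in\aut(T)$ lifts the action of $\gamma$ on $\Alt_{G_0}(\G_0)$.

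Let $Y$ be the graph obtained from $X$ by identifying each set $A_e$ to a single vertex $e$. Then $X\to Y$ is an $a$-fold covering, and $C_c$ winds $a$ times around a cycle $Y_c$ of length $\ell\ge3$. Since $T$ is a tree, the $Y_c$ are the only cycles of $Y$.

\begin{lemma}\label{le:cuts}
Every automorphism of $X$ permutes the sets $A_e$ and the cycles $C_c$.
\end{lemma}

\begin{proof}
Call a finite set $\Sigma$ of vertices \emph{separating} if $X-\Sigma$ has at least two infinite components. Each $A_e$ is separating. We show that every separating set $\Sigma$ with $|\Sigma|\le a$ is one of the $A_e$. Automorphisms then permute the $A_e$ and act on $Y$. Hence they permute the $Y_c$ and the $C_c$.

Every infinite component of $X-\Sigma$ contains all the cycles $C_c$ with $c$ in some half-tree of $T$. So there is a line in $T$ with consecutive edges $e_i$, $i\in\ZZ$, such that $A_{e_i}$ lies in one component for all very negative $i$ and in another for all very positive $i$. Let $c_i$ be the common end of $e_i$ and $e_{i+1}$. In $Y$, the vertices $e_i$ and $e_{i+1}$ are joined by two internally disjoint paths around $Y_{c_i}$.

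A choice of one of these paths for each $i$ gives a two-way infinite path in $Y$. This lifts to $a$ disjoint paths in $X$, each of which meets $\Sigma$. Hence each lift meets $\Sigma$ exactly once, and $\Sigma$ lies in the union of the lifts. As this holds for all choices, $\Sigma\subseteq\bigcup_iA_{e_i}$.

Let $i$ be least such that $\Sigma_i=\Sigma\cap A_{e_i}$ is not empty, and fix the choices at all $c_j$ with $j\ne i$. The two choices at $c_i$ give two bijections $A_{e_i}\to A_{e_{i+1}}$. Each of them maps $\Sigma_i$ onto the set of those vertices of $A_{e_{i+1}}$ whose lift avoids $\Sigma$ from that vertex onwards. This set does not depend on the choice at $c_i$. But the two bijections differ by one turn around $Y_{c_i}$, which permutes $A_{e_i}$ as a single cycle of length $a$. Thus $\Sigma_i=A_{e_i}$, and so $\Sigma=A_{e_i}$.
\end{proof}

\begin{theorem}\label{the:loose}
Let $\G_0$ and $G_0$ be as in Construction~\ref{cons:X}. Suppose that $G_0$ contains every automorphism of $\G_0$ which fixes each alternating cycle setwise. Then the half-arc-transitive regular covers of $\G_0$ with the same radius, attachment number, alternating jump and vertex-stabilizer as $(\G_0,G_0)$ form a wild class.
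\end{theorem}

\begin{proof}
By Lemma~\ref{le:cuts}, $\aut(X)$ acts on $T$. The kernel $K$ consists of covering transformations of $X\to Y$, so $|K|\le a$. If $\alpha\in K$ centralizes $N_0$, then it projects to an automorphism of $\G_0$ fixing each alternating cycle. This automorphism lies in $G_0$, and so $\alpha\in U$. Thus Theorem~\ref{the:general} applies.

Let $X/N$ belong to the resulting wild class. Its automorphism group $U/N$ is half-arc-transitive, with the same vertex-stabilizer as $G_0$. Its alternating cycles are the images of the $C_c$, and its graph of alternating cycles $T/N$ is a cover of the simple graph $\Alt_{G_0}(\G_0)$. Therefore the union of two intersecting alternating cycles of $X/N$ projects isomorphically onto such a union in $\G_0$. The radius, attachment number and alternating jump are thus unchanged.
\end{proof}

Taking $\G_0\in\C$ and $G_0=\aut(\G_0)$ proves Theorem~\ref{the:main} in the case $a<r$. The hypothesis of Theorem~\ref{the:loose} also holds for every loosely attached pair $(\G_0,G_0)$, even if $\G_0$ is arc-transitive.

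\section{The tightly attached graphs}\label{sec:tight}

We recall the classification. The graphs below have vertices $u_i^j$ with $0\le i<m$ and $j\in\ZZ_r$, and we call $i$ the \emph{level} of $u_i^j$. Levels are read modulo $m$, and $q$ is a unit of $\ZZ_r$.
\begin{itemize}\itemsep=0pt
\item For odd $r$, $m\ge3$ and $q^m=\pm1$, the graph $\X_o(m,r;q)$ has edges $u_i^ju_{i+1}^{j\pm q^i}$.
\item For even $r$ and even $m\ge4$, let $q^m=1$, $t(q-1)=0$ and $1+q+\dots+q^{m-1}+2t=0$. The graph $\X_e(m,r;q,t)$ has edges $u_i^ju_{i+1}^j$ and $u_i^ju_{i+1}^{j+q^i}$ for $i<m-1$, and $u_{m-1}^ju_0^{j+t}$ and $u_{m-1}^ju_0^{j+q^{m-1}+t}$.
\end{itemize}
Each has a vertex-transitive group permuting the levels cyclically.

By \cite[Theorem~3.4]{Mar98} and \cite[Theorem~1.3]{Spa08}, the tightly attached half-arc-transitive graphs are exactly those of these graphs with $q^2\ne\pm1$, apart from $\X_o(3,7;2)$ and two explicit families with $m=6$. These families are defined by the condition that $7$ divides $r$ exactly once, together with polynomial equations and congruences modulo $7$ in the parameters. Thus for each $m$, the parameters giving half-arc-transitive graphs are described by an explicit first-order formula over the ring $\ZZ_r$. We also use the theorem of Derakhshan and Macintyre \cite{DM23} that it is decidable whether a first-order sentence of ring theory holds in some ring $\ZZ_r$.

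\begin{proof}[Proof of Theorem~\ref{the:main} in the tightly attached case]
Let $F$ be a connected graph of order $n$, and put $m_0=\max(n,6)$. Fix $m\le m_0$ and one of the finitely many assignments of levels to the vertices of $F$. An embedding with these levels is a solution of a finite system of equations and inequations in $q$, $t$ and the superscripts of the vertices. The parity of $r$ is also a first-order condition. So we can decide whether $F$ embeds in a half-arc-transitive graph with $m\le m_0$.

If $m>m_0$, then the image of $F$ occupies at most $n$ consecutive levels, which we may take among $0,\dots,n-1$. The subgraph induced on these levels depends only on $r$ and $q$. Moreover, every pair $(r,q)$ with $q$ a unit and $q^2\ne\pm1$ gives a half-arc-transitive graph with $m>m_0$: take $m$ to be a large multiple of $2r|\ZZ_r^*|$, and $t=0$. So this case is also expressed by one first-order sentence. This solves the subgraph problem for the class of all tightly attached half-arc-transitive graphs.

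In these graphs the vertex-stabilizer has order $2$ \cite[Lemma~3.5]{MP99}, and the alternating jump is the least of the residues $\pm q^{\pm1}$ \cite[Section~4]{RS19}. If the radius and the jump are prescribed, the same tests therefore apply, with only finitely many values of the parameters to be checked.
\end{proof}

We end with two remarks. The graphs which occur as subgraphs of finite tetravalent half-arc-transitive graphs form a recursively enumerable set which is not recursive. Hence, if ZFC is consistent, there is a finite graph which occurs in none of them although this cannot be proved in ZFC. Also, the alternating groups in Theorem~\ref{the:basic} have unbounded degree, and the other constructions involve arbitrary finite quotients of $P$. Restricting the automorphism group may therefore still lead to classifiable families.

\begin{question}
Is the subgraph problem solvable for the tetravalent half-arc-transitive graphs whose automorphism group is a simple group of Lie type of bounded rank? Is it solvable for those whose order is a power of a fixed prime?
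\end{question}

\end{document}
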